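# Optimal Rényi chaos for mean-field Gibbs measures, beyond weak interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that the $k$-particle marginal of a mean-field Gibbs measure on $(\mathbb R^d)^N$ is within $\widetilde O(dk^3q^2/N^2)$ of its limit in $q$-Rényi divergence. His theorem assumes very weak interaction and log-Sobolev inequalities for all conditional laws. We prove the optimal bound $O(dqk^2/N^2)$, in both directions of the divergence, on the optimal range $(q-1)k\lesssim N$. Only the one-particle limit must satisfy a log-Sobolev inequality. For $N\gtrsim d$, weak interaction can be replaced by coercivity of the free energy. We show that this coercivity is necessary, and that under it alone the condition $N\gtrsim d$ cannot be removed.

## 1. Setting and results

### 1.1 Setting

Let $V:\mathbb R^d\to\mathbb R$ be measurable. Let $W(x,y)$ be symmetric and $C^1$, with $|\nabla_1W(x,y)|\le B(1+|x|+|y|)$. The constant $B$ enters no estimate. For $N\ge2$ let

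$$\mu_N\propto\exp\Big(-\sum_iV(x_i)-\frac1{N-1}\sum_{i<j}W(x_i,x_j)\Big),$$

with $k$-particle marginal $\mu_{N,k}$. Let $\pi$ be a probability measure solving $\pi\propto\exp(-V-\int W(\cdot,y)\,\pi(dy))$.

We write $\pi^k=\pi^{\otimes k}$, $\nu(g)=\int g\,d\nu$, and $H(\nu)=\mathrm{KL}(\nu\|\pi^k)$ for $\nu$ on $(\mathbb R^d)^k$. The Fisher information is $I(\nu\|\lambda)=\nu(|\nabla\log\frac{d\nu}{d\lambda}|^2)$. The Rényi divergence is $R_q(\nu\|\lambda)=\frac1{q-1}\log\lambda((\frac{d\nu}{d\lambda})^q)$, with $R_1=\mathrm{KL}$. We estimate

$$\mathcal R_q(N,k)=\max\{R_q(\mu_{N,k}\|\pi^k),\ R_q(\pi^k\|\mu_{N,k})\}.$$

Define the centred kernel and its force by

$$w(x,y)=W(x,y)-\pi(W(x,\cdot))-\pi(W(\cdot,y))+\pi^2(W),\qquad F=\nabla_1w.$$

Put $M=N-1$, $U_n=M^{-1}\sum_{i<j\le n}w(x_i,x_j)$ and $U=U_N$. The equation for $\pi$ gives $\mu_N=Z_N^{-1}e^{-U}\pi^N$.

Two assumptions hold throughout.

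* **(A1)** $H(\nu)\le\frac C2I(\nu\|\pi)$ for all $\nu$.
* **(A2)** For some $\kappa>0$, $\log\int e^{u\cdot F(x,y)}\pi(dy)\le\kappa^2|u|^2/(2C)$ for all $x,u\in\mathbb R^d$.

If $\nabla_1W(x,\cdot)$ is $\beta$-Lipschitz, Gaussian concentration gives (A2) with $\kappa=\beta C$. This covers the even, $\beta$-smooth kernels $W(x-y)$ of [Z]. Bounded forces satisfy (A2) by Hoeffding's lemma.

The excess mean-field free energy of $\nu$ over $\pi$ is $\mathcal G(\nu)=H(\nu)+\frac12\nu^{\otimes2}(w)$. Our coercivity condition, for $\delta>0$, is:

* **(G$_\delta$)** $\mathcal G(\nu)\ge\delta H(\nu)$ whenever $H(\nu)<\infty$.

### 1.2 Previous results

The best Rényi bound I know of in this setting is due to Zhang [Z]:

$$R_q(\mu_{N,k}\|\pi^k)=\widetilde O(dk^3q^2/N^2)\quad\text{for }N=\widetilde\Omega(\sqrt d\,k^{3/2}q).$$

It requires $\beta C$ to be sufficiently small. It also requires the marginal and conditional laws of $\mu_N$ to satisfy the log-Sobolev inequality with constant $C$. Zhang asks whether these inequalities can be removed, and whether $k^3q^2$ can be reduced to $k^2q$.

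For $q=1$, more is known.

* Ben Arous and Zeitouni [BZ] obtained $O(k/N)$ at a unique nondegenerate minimizer.
* Lacker [L] obtained $O(k^2/N^2)$ at high temperature.
* Ren and Wang [RW] obtained $O(k^2/N^2)$ without smallness. They assume transport inequalities for conditional laws and a nonlinear log-Sobolev inequality, which forces the fixed point $\pi$ to be unique. For positive-definite kernels with Lipschitz force, their constant grows at least like $d^7$.

Sharp $\chi^2$ rates are known for dynamics with bounded forces [HR] and for the Curie–Weiss model [JLT]. Sharp entropy rates for non-pairwise dynamics are in [AL].

### 1.3 New results

**Theorem 1 (explicit bound).** *Let $\kappa<1$, $1\le k\le N$, $q\ge1$, and*
$$\eta=\frac{\kappa}{(1-\kappa)^{3/2}}\cdot\frac{k}{N-1}.$$
*If $q\eta<1$, then $\mu_N$ is well defined and*
$$\mathcal R_q(N,k)\le\frac{dq\eta^2}{2(1-q\eta)^2}.$$
*In particular, if $\kappa\le\frac12$ and $N\ge6qk$, then $\mathcal R_q(N,k)\le3dqk^2/N^2$.*

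This strengthens Zhang's theorem under weaker hypotheses. The next theorem allows any $\kappa$.

**Theorem 2 (any interaction strength).** *Assume (G$_\delta$). There are $K,c>0$, depending only on $\kappa$ and $\delta$, such that for $N\ge Kd$ the measure $\mu_N$ is well defined and*
$$\mathcal R_q(N,k)\le K\,\frac{dqk^2}{N^2}\qquad\text{whenever }1\le k\le N,\ q\ge1,\ (q-1)k\le cN.$$
*Also $C\,I(\mu_{N,k}\|\pi^k)\le Kdk^2/N^2$ for all $k\le N$.*

**Theorem 3 (sharpness).**

(a) *For $V=|x|^2/2$ and $W=-\kappa\,x\cdot y$ with $0<\kappa<1$, one has $R_q(\mu_{N,k}\|\pi^k)\ge\kappa^4dqk^2/(4N^2)$. The divergence is infinite if $(q-1)k\ge N/\kappa^2$.*

(b) *Every model satisfying (G$_\delta$) with $w\not\equiv0$ has a constant $c'>0$ such that $R_q(\mu_{N,k}\|\pi^k)\ge c'qk^2/N^2$ for $k\ge2$ and $qk\le c'N$.*

(c) *Fix a model and $q>1$. Suppose $R_q(\mu_{N,k}\|\pi^k)=o(N)$ along a sequence with $N\to\infty$ and $k/N\to\alpha>0$. Then (G$_\delta$) holds with $\delta=\alpha(1-1/q)$.*

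(d) *There is an absolute constant $\kappa$ such that, for every $d\ge2$, some model with $\pi=\mathcal N(0,I_d)$ satisfies (A2) and (G$_{1/2}$), yet has $H(\mu_{N,1})\ge d/25-1$ for all $2\le N\le d$.*

By (c), under (A1) and (A2), **the optimal bound holds on the full range $(q-1)k\lesssim N$ for all large $N$ if and only if (G$_\delta$) holds for some $\delta>0$.**

The condition holds in the following cases.

1. If $\kappa<1$, take $\delta=1-\kappa$; see (3) below.
2. If $W$ is positive definite on signed measures of mass zero, take $\delta=1$.
3. If $V$ is $\alpha$-strongly convex and $W(x-y)$ is convex and $\beta$-smooth, take $\delta=\alpha/(\alpha+\beta)$. Indeed, displacement convexity gives $\mathcal G(\nu)\ge\frac\alpha2W_2^2(\nu,\pi)$ [CMV], while $|\nu^{\otimes2}(w)|\le\beta W_2^2(\nu,\pi)$.
4. If $W$ is bounded and $\pi$ is the unique global minimizer and is nondegenerate, then some $\delta>0$ works (Section 9).

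The last case allows other local minimizers, which [RW] excludes. Theorem 2 therefore goes beyond the results above even for $q=1$. Dynamics and non-pairwise energies are not treated here.

**Method.** Let $\rho_k=d\mu_{N,k}/d\pi^k$. As in [Z], the goal is exponential control of $\nabla\log\rho_k$. We obtain it by giving the first $k$ particles an *arbitrary* law and running an entropy hierarchy on the remaining particles. The score identity is Lacker's [L], and the use of second differences of entropy is due to Ren and Wang [RW]. Theorem 2 also needs a tensorization of (G$_\delta$) with defect $O(d)$, and a local nonlinear log-Sobolev inequality.

## 2. Tools

By translating and rescaling, assume that $\pi$ is centred and $C=1$. Then each $\pi^k$ satisfies the log-Sobolev and Poincaré inequalities with constant 1 [BGL, Ch. 5]. We repeatedly use the entropy inequality

$$\nu(g)\le\mathrm{KL}(\nu\|\lambda)+\log\lambda(e^g).\tag{1}$$

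Call an $\mathbb R^m$-valued function $S$ *$s$-subgaussian* if $\pi^k(e^{u\cdot S})\le e^{s^2|u|^2/2}$ for all $u$. Centred $s$-Lipschitz functions are $s$-subgaussian. For $s$-subgaussian $S$ and $0<a<1$,

$$|\nu(S)|\le s\sqrt{2H(\nu)},\qquad \pi^k\big(e^{a|S|^2/2s^2}\big)\le(1-a)^{-m/2},\qquad \|S\|_{L^2(\nu)}\le s\big(\sqrt m+\sqrt{2H(\nu)}\big).\tag{2}$$

The first bound follows from (1), and the second by integrating $u$ against a Gaussian. The second bound and (1) give $\nu(|S|^2)\le s^2(2H(\nu)/a+m/(1-a))$. Optimizing $a$ gives the third.

Write $wm=\int w(\cdot,y)\,m(dy)$ and $Fm=\nabla(wm)$. By (A2) and (2),

$$\|Fm\|_\infty\le\kappa\sqrt{2H(m)},\qquad |m^{\otimes2}(w)|\le2\kappa H(m).\tag{3}$$

The second bound applies (2) to the centred Lipschitz function $wm$.

Under $\pi^{\ell+1}$, the sum $\sum_{j=1}^\ell F(x_0,x_j)$ is $\kappa\sqrt\ell$-subgaussian. So for every law $P$ of $(x_0,\dots,x_\ell)$,

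$$\Big\|\sum_{j=1}^\ell F(x_0,x_j)\Big\|_{L^2(P)}\le\kappa\sqrt\ell\,\big(\sqrt d+\sqrt{2H(P)}\big).\tag{4}$$

If $S$ is $s$-subgaussian under $\pi$, then

$$|m'(S)-m(S)|^2\le8s^2\big(1+H(m)+H(m')\big)\,\mathrm{KL}(m'\|m).\tag{5}$$

To prove this, reduce to scalar $S$. Cauchy–Schwarz bounds the left side by $2(m(S^2)+m'(S^2))\int(\sqrt{dm'}-\sqrt{dm})^2$. The last integral is at most $\mathrm{KL}(m'\|m)$, and (2) bounds the moments.

The subgaussian constant is subadditive by Hölder's inequality. Integrating $F$ along a segment therefore shows that

$$w(x,\cdot)-w(x',\cdot)\text{ is }\kappa|x-x'|\text{-subgaussian}.\tag{6}$$

Averaging over $x'\sim\pi$ shows that $w(x,\cdot)$ is subgaussian, locally uniformly in $x$.

The next lemma is a form of Herbst's argument; compare [BG].

**Lemma 4.** *Let $g\in C^1$ satisfy $\|\nabla g\|_{L^2(\nu)}\le a+b\sqrt{2H(\nu)}$ for all $\nu$ on $(\mathbb R^d)^k$. Put $\psi(t)=t^{-1}\log\pi^k(e^{tg})$ and $\psi(0)=\pi^k(g)$. If $Tb<1$, then $\psi$ is finite on $[-T,T]$, and is Lipschitz there with constant $a^2/(2(1-Tb)^2)$.*

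*Proof.* Suppose first that $g$ is bounded, and let $\nu_t\propto e^{tg}\pi^k$. The log-Sobolev inequality gives
$$\sqrt{2H(\nu_t)}\le|t|\big(a+b\sqrt{2H(\nu_t)}\big).$$
Since $\psi'(t)=H(\nu_t)/t^2$, the claim follows.

In general, apply this to $g_n=n\tanh(g/n)$. The Poincaré inequality gives $\operatorname{Var}(g_n)\le a^2$. Since $g_n\to g$ pointwise, the means stay bounded and $g\in L^2$. Pass to the limit by monotone and dominated convergence. ∎

Both upper bounds will follow from the score estimate

$$\|\nabla\log\rho_k\|_{L^2(\nu)}\le\eta\big(\sqrt d+\sqrt{2H(\nu)}\big)\quad\text{for all }\nu.\tag{S}$$

Indeed, take $g=\log\rho_k$. Then $\psi(1)=0$, and the two Rényi divergences are $\frac q{q-1}\psi(q)$ and $-\psi(1-q)$. Lemma 4 gives

$$\text{(S) and }q\eta<1\quad\Longrightarrow\quad\mathcal R_q(N,k)\le\frac{dq\eta^2}{2(1-q\eta)^2}.\tag{7}$$

The case $q=1$ follows by letting $q\downarrow1$.

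By (4), Lemma 4 also applies to the centred function $U_n$, with $b=b_n:=\kappa\sqrt{n(n-1)}/M\le\sqrt2\kappa$ and $a=b_n\sqrt d$. Thus $e^{tU_n}$ is integrable when $|t|b_n<1$. Together with (1), the lemma gives

$$\log\pi^n(e^{tU_n})\le2db_n^2t^2\ \text{ if }|t|b_n\le\tfrac12,\qquad|\nu(U_n)|\le3\kappa\,(d+H(\nu)).\tag{8}$$

## 3. The hierarchy started from an arbitrary law

Assume in this section that $e^{-U}\in L^p(\pi^N)$ for some $p>1$. For $1\le\ell<N$ and $x\in(\mathbb R^d)^\ell$, write

$$U(x,y)=U_\ell(x)+\sum_if_x(y_i)+U_{N-\ell}(y),\qquad f_x=\frac1M\sum_{j\le\ell}w(x_j,\cdot).$$

Let $P_x$ be the conditional law of $y$ given $x$ under $\mu_N$. Let $m_x$ be its one-particle marginal.

Jensen's inequality in $x$ shows that $e^{-U_{N-\ell}}\in L^p$. The functions $e^{\pm f_x}$ and $F(x_i,\cdot)$ are bounded in every $L^r(\pi)$, $r<\infty$, locally uniformly in $x$. By Hölder's inequality and uniform integrability, $\rho_\ell$ is positive and $C^1$, we may differentiate under the integral, and $H(P_x)$ is locally bounded. Hence

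$$-\nabla_i\log\rho_\ell(x)=P_x(\nabla_iU)=\frac1M\sum_{j\le\ell,\,j\ne i}F(x_i,x_j)+\frac{N-\ell}M\,Fm_x(x_i).\tag{9}$$

For $\ell=N$ the same formula holds without the last term. The normalizing constant of $P_x\propto e^{-(U-U_\ell(x))}\pi^{N-\ell}$ is at least 1 by Jensen's inequality, so

$$H(P_x)\le-P_x\big(U(x,\cdot)-U_\ell(x)\big).\tag{10}$$

It suffices to prove (S) for compactly supported $\nu$ of finite entropy, since one can condition on large balls and pass to the limit. Fix such a $\nu$ and put
$$D=\sqrt d+\sqrt{2H(\nu)}.$$

Let $(X_1,\dots,X_N)$ have law $P=\nu(dx)P_x(dy)$, so that $H(P)<\infty$. For $\ell\ge k$, let $H_\ell$ be the relative entropy of $(X_1,\dots,X_\ell)$. For $k\le\ell\le M$, put
$$m_\ell=m_{(X_1,\dots,X_\ell)},\qquad h_\ell=\mathbb EH(m_\ell).$$

Given $X_1,\dots,X_\ell$, each later particle has law $m_\ell$. So $(m_\ell)$ is a martingale, and the chain rule gives

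$$h_\ell=H_{\ell+1}-H_\ell,\qquad h_{\ell+1}-h_\ell=\mathbb E\,\mathrm{KL}(m_{\ell+1}\|m_\ell)\ge0,\qquad H_{\ell+1}\le H(\nu)+\ell h_\ell.\tag{11}$$

Set $t_\ell=1-\ell/M$ and $S_\ell=M^{-1}\sum_{j\le\ell}F(X_{\ell+1},X_j)$. From (9), (4) and (11),

$$-\nabla\log\frac{dm_\ell}{d\pi}(X_{\ell+1})=S_\ell+t_\ell\,Fm_{\ell+1}(X_{\ell+1}),\qquad\|S_\ell\|_2\le\frac{\kappa\sqrt\ell}M\big(D+\sqrt{2\ell h_\ell}\big).\tag{12}$$

From (9), (3) and (4),

$$\|\nabla\log\rho_k\|_{L^2(\nu)}\le\frac{\kappa k}MD+\kappa\sqrt{2kh_k}.\tag{13}$$

The last term is absent if $k=N$. It remains to bound $h_k$.

## 4. Proof of Theorem 1

Since $\eta<1$, we have $M>\kappa^2/(1-\kappa^2)$, which means $b_N<1$. So $e^{-U}\in L^p$ for some $p>1$, and Section 3 applies.

Let $k<N$. Put $u_\ell=\sqrt{2h_\ell}$, and $u_\ell=u_M$ for $\ell>M$. Apply (A1) to $m_\ell$ and take expectations. By (12), (3) and $u_\ell\le u_{\ell+1}$,

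$$u_\ell\le\frac{\kappa\sqrt\ell}MD+\kappa\frac\ell Mu_\ell+\kappa\Big(1-\frac\ell M\Big)u_{\ell+1}\le\frac{\kappa\sqrt\ell}MD+\kappa u_{\ell+1}\qquad(k\le\ell\le M).$$

The outer inequality for $\ell=M$ implies it for all larger $\ell$. Iterating and using concavity of the square root,

$$u_k\le\frac{\kappa D}M\sum_{j\ge0}\kappa^j\sqrt{k+j}\le\frac{\kappa D}{M(1-\kappa)}\sqrt{k+\frac\kappa{1-\kappa}}\le\frac{\kappa D\sqrt k}{M(1-\kappa)^{3/2}}.$$

Since $(1-\kappa)^{3/2}+\kappa\le1$, inequality (13) gives (S) with the stated $\eta$. For $k=N$, (13) gives (S) directly. Now apply (7).

If $\kappa\le\frac12$ and $N\ge6qk$, then $\eta\le\frac{6\sqrt2}5\frac kN$ and $q\eta\le\frac{\sqrt2}5$. This gives the constant 3. ∎

## 5. Tensorizing the coercivity condition

In Sections 5–7, assume (G$_\delta$), with $\delta\le\frac12$ without loss of generality. The letter $K$ denotes constants depending only on $\kappa$ and $\delta$.

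**Proposition 5.** *If $N\ge Kd$, every law $P$ on $(\mathbb R^d)^N$ of finite entropy satisfies*
$$-P(U)\le(1-\delta/2)H(P)+Kd.$$

The proof conditions on a small fraction of the particles, as in the pinning arguments of [Mo, RT]. A coarse quantization handles the unbounded kernel.

*Proof.* Symmetrizing $P$ preserves $P(U)$ and does not increase $H(P)$. So let $(X_i)\sim P$ be exchangeable. Fix $\varepsilon\le\frac18$, to be chosen in terms of $\kappa$ and $\delta$, and put $r^2=\varepsilon^3N$. We take $N/d$ large in terms of $\varepsilon$ and $\kappa$. In particular $\varepsilon r^2\ge4d$, so $r^2\ge32d$.

**Step 1: quantization.** Let $\Gamma\ni0$ be a maximal $r$-separated subset of $\mathbb R^d$. Let $Q$ be a measurable nearest-point map onto $\Gamma$. Then
$$|x-Qx|\le\min(r,|x|),\qquad|Qx|\le2|x|\mathbf 1_{|x|\ge r/2}.$$

For $j\ge1$, comparing volumes shows that at most $(2j+3)^d\le e^{2jd}$ points of $\Gamma$ have norm in $[jr,(j+1)r)$. Therefore
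$$\sum_{z\in\Gamma}e^{-\varepsilon|z|^2}\le1+2e^{-\varepsilon r^2/2}.$$

Let $g=\frac18|x|^2\mathbf 1_{|x|\ge r/2}$. By (2), $\pi(e^g)\le1+2^{d/2}e^{-r^2/32}\le1+e^{-r^2/64}$. The law of $X_1$ has relative entropy at most $H(P)/N$, so (1) gives
$$\mathbb E|QX_1|^2\le32\big(H(P)/N+e^{-r^2/64}\big).$$

Let $Y=(QX_1,\dots,QX_N)$. By Gibbs' inequality, its Shannon entropy satisfies
$$\mathrm{Sh}(Y)\le N\Big(\varepsilon\,\mathbb E|QX_1|^2+\log\sum_{z\in\Gamma}e^{-\varepsilon|z|^2}\Big)\le32\varepsilon H(P)+K_\varepsilon,$$
where $K_\varepsilon$ depends only on $\varepsilon$.

**Step 2: pinning.** For $i>\ell$, let $p^i_\ell$ be the law of $X_i$ given $(Y,X_1,\dots,X_\ell)$. By exchangeability, $a_\ell=\mathbb EH(p_\ell^i)$ does not depend on $i>\ell$. The chain rule gives
$$\sum_{\ell=0}^{N-1}a_\ell=H(P)+\mathrm{Sh}(Y),\qquad a_{\ell+1}-a_\ell=\mathbb E\,\mathrm{KL}(p^N_{\ell+1}\|p^N_\ell)\ge0.$$

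With $L=\lceil\varepsilon N\rceil\le2\varepsilon N$, it follows that
$$a_L\le A:=\frac{(1+32\varepsilon)H(P)+K_\varepsilon}{(1-2\varepsilon)N}.$$
So we can fix $\ell<L$ with $a_{\ell+1}-a_\ell\le A/(\varepsilon N)$.

Write $X=X_{\ell+1}$. Since $QX$ is a function of $Y$,
$$\Delta:=\mathbb Ew(X,X_N)-\mathbb E(p_\ell^{\ell+1}\otimes p_\ell^N)(w)=\mathbb E\,(p^N_{\ell+1}-p^N_\ell)\big(w(X,\cdot)-w(QX,\cdot)\big).$$

By (2), $\mathbb E|X|^2\le2d+4A$. Now (5), (6) and Cauchy–Schwarz give
$$\Delta^2\le8\kappa^2\big(\mathbb E|X|^2+2r^2A\big)\frac A{\varepsilon N}\le\frac{16\kappa^2dA}{\varepsilon N}+32\kappa^2\varepsilon^2A^2.$$
Hence $|\Delta|\le8\kappa\varepsilon A+2\kappa d/(\varepsilon^2N)$.

**Step 3: coercivity.** Put $n=N-\ell$ and $\bar p=n^{-1}\sum_{i>\ell}p^i_\ell$. By convexity, $\mathbb EH(\bar p)\le A$. By exchangeability, (G$_\delta$) and (3),
$$n(n-1)\,\mathbb E(p_\ell^{\ell+1}\otimes p_\ell^N)(w)=n^2\,\mathbb E\bar p^{\otimes2}(w)-\sum_{i>\ell}\mathbb E(p^i_\ell)^{\otimes2}(w)\ge-2(1-\delta)n^2A-2\kappa nA.$$

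For $N$ large we have $(1+\kappa)/(n-1)\le\varepsilon$, and so
$$-P(U)=-\tfrac N2\,\mathbb Ew(X,X_N)\le(1-\delta+\varepsilon+4\kappa\varepsilon)NA+\kappa d/\varepsilon^2.$$
Choose $\varepsilon$ so that the coefficient of $H(P)$ is at most $1-\delta/2$. ∎

## 6. A local nonlinear log-Sobolev inequality

Write $\Lambda(g)=\log\pi(e^g)$.

**Lemma 6.** *There is $h_*=h_*(\kappa,\delta)\in(0,1]$ with the following property. If $m$ has a positive $C^1$ density with respect to $\pi$, $H(m)\le h_*$ and $t\in[0,1]$, then*
$$H(m)\le\frac{14}{\delta^2}\int\Big|\nabla\log\frac{dm}{d\pi}+t\,Fm\Big|^2dm.$$

*Proof.* Write $H=H(m)$, $g=-t\,wm$ and $\pi_g=e^{g-\Lambda(g)}\pi$. The integral equals $I(m\|\pi_g)$. By (3), $g$ is centred and $L$-Lipschitz with $L=\kappa\sqrt{2H}$. We may assume $L\le1$.

**Lower bound on $\mathrm{KL}(m\|\pi_g)$.** Since $g$ is $L$-subgaussian, Taylor's formula gives
$$\Lambda(sg)=\tfrac{s^2}2\pi(g^2)+O(L^3)\qquad(|s|\le2),$$
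with an absolute constant. Use this at $s=1$ and at $s=1/(1-\delta)$, and then apply (1):
$$\Lambda(g)\ge(1-\delta)^2\Lambda\Big(\frac g{1-\delta}\Big)-O(L^3)\ge(1-\delta)\,m(g)-(1-\delta)^2H-O(L^3).$$

Condition (G$_\delta$) gives $m(g)\le2(1-\delta)H$. So, for $h_*$ small,
$$\mathrm{KL}(m\|\pi_g)=H-m(g)+\Lambda(g)\ge\delta^2H-O(\kappa^3H^{3/2})\ge\tfrac12\delta^2H.$$

**Log-Sobolev inequality for $\pi_g$.** This is a quantitative case of the Aida–Shigekawa perturbation principle [AS], which we prove directly. For every $\nu$, (2) and (A1) give
$$\mathrm{KL}(\nu\|\pi_g)\le\tfrac12\big(\sqrt{2H(\nu)}+L\big)^2\le\tfrac12\big(\sqrt{I(\nu\|\pi_g)}+2L\big)^2\le I(\nu\|\pi_g)+4.$$
Equivalently, $\operatorname{Ent}_{\pi_g}(u^2)\le4\pi_g(|\nabla u|^2)+4\pi_g(u^2)$.

Next apply the Poincaré inequality for $\pi$ to $(u-a)e^{g/2}$, with the constant $a$ chosen to make its mean zero. This gives $\operatorname{Var}_{\pi_g}(u)\le4\pi_g(|\nabla u|^2)$.

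Rothaus' lemma [BGL, §5.1] states that $\operatorname{Ent}(u^2)\le\operatorname{Ent}((u-\bar u)^2)+2\operatorname{Var}(u)$, where $\bar u$ is the mean of $u$. It yields $\operatorname{Ent}_{\pi_g}(u^2)\le28\,\pi_g(|\nabla u|^2)$. Thus $\mathrm{KL}(m\|\pi_g)\le7I(m\|\pi_g)$, and the lemma follows. ∎

## 7. Proof of Theorem 2

**Step 1: global bounds.** Let $p=1/(1-\delta/2)$. Proposition 5 and the Gibbs variational principle give $\log\pi^N(e^{-pU})\le Kd$. So Section 3 applies, and $0\le\log Z_N\le Kd$. Using (8) for the reverse direction, and then data processing,

$$\mathcal R_q(N,k)\le\mathcal R_q(N,N)\le Kd\qquad\text{for }1\le q\le q_0:=\min\{p,\,1+1/(3\kappa)\}.\tag{14}$$

Let $\nu$, $P$ and $D$ be as in Section 3. Integrate (10), and apply Proposition 5 and (8):
$$H(P)-H(\nu)\le-P(U)+\nu(U_k)\le(1-\delta/2)H(P)+KD^2.$$
Therefore

$$H(P)\le KD^2.\tag{15}$$

**Step 2: conditional laws of large entropy.** Let $k\le\ell\le N/2$ and $x\in(\mathbb R^d)^\ell$. Put $n=N-\ell$, $g_x=-4f_x/\delta$ and $\Xi(x)=\Lambda(g_x)\ge0$. By (10), and Proposition 5 applied to $P_x\otimes\pi^\ell$,
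$$\tfrac\delta2\,nH(m_x)\le\tfrac\delta2H(P_x)\le-n\,m_x(f_x)+Kd.$$

Thus $2H(m_x)\le m_x(g_x)+Kd/N$, and (1) gives $H(m_x)\le\Xi(x)+Kd/N$. Take $N/d$ so large that the last term is at most $h_*/2$. Then

$$H(m_x)>h_*\quad\Longrightarrow\quad H(m_x)\le2\,\Xi(x).\tag{16}$$

We now bound the mean of $\Xi_\ell=\Xi(X_1,\dots,X_\ell)$. The map $(x,y)\mapsto\nabla g_x(y)$ is $\sigma$-subgaussian under $\pi^{\ell+1}$, with $\sigma=4\kappa\sqrt\ell/(\delta M)$. For large $N$ we have $\sigma^2\le1/8$.

Put $J(x)=\Lambda(|\nabla g_x|^2/4\sigma^2)$. By (2), $\pi^\ell(e^J)\le2^{d/2}$. By (1), $m(|\nabla g_x|^2)\le4\sigma^2(J(x)+H(m))$ for all $m$. So Lemma 4 applies to $g_x$ with $a=2\sigma\sqrt{J(x)}$ and $b=\sqrt2\sigma\le\frac12$. It gives $\Xi\le8\sigma^2J$. Applying (1) to $J$, we obtain

$$\mathbb E\,\Xi_\ell\le8\sigma^2(d+H_\ell)\le K\ell N^{-2}(d+H_\ell).\tag{17}$$

**Step 3: the recursion.** Let $k\le\ell\le N/2-1$, and let $G_\ell$ be the event $\{H(m_\ell)\le h_*\}$. Outside $G_\ell$, (16) gives $H(m_\ell)\le2\Xi_\ell$. On $G_\ell$, Lemma 6 with $t=t_\ell$ and (12) give
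$$H(m_\ell)\le\frac{28}{\delta^2}\,\mathbb E\Big[|S_\ell|^2+\|Fm_{\ell+1}-Fm_\ell\|_\infty^2\ \Big|\ X_1,\dots,X_\ell\Big].$$

We bound the second term in two cases.

* On $G_\ell\cap G_{\ell+1}$, it is at most $24\kappa^2\,\mathrm{KL}(m_{\ell+1}\|m_\ell)$, by (5).
* On $G_\ell\setminus G_{\ell+1}$, it is at most $8\kappa^2H(m_{\ell+1})\le16\kappa^2\,\Xi_{\ell+1}$, by (3) and (16).

Take expectations and use (11), (12) and (17). For some $K_1=K_1(\kappa,\delta)$,
$$h_\ell\le K_1\Big[h_{\ell+1}-h_\ell+\frac\ell{N^2}\big(D^2+\ell h_\ell\big)\Big].$$

Choose $c_1\in(0,\frac14]$ with $K_1c_1^2\le\frac12$, and put $L=\lfloor c_1N\rfloor$. For $k\le\ell<L$, the last term can be absorbed on the left:
$$h_\ell\le\theta\big(h_{\ell+1}+\ell D^2/N^2\big),\qquad\theta=\frac{2K_1}{1+2K_1}<1.$$

**Step 4: the score estimate.** Suppose $k\le L/2$. By (15), $h_L\le H(P)\le KD^2$. Iteration gives
$$h_k\le K\theta^{L/2}D^2+\frac{D^2}{N^2}\sum_{j\ge0}\theta^{j}(k+j)\le\frac{KkD^2}{N^2}.$$
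By (13), $\|\nabla\log\rho_k\|_{L^2(\nu)}\le KkD/N$.

If $k>L/2$, then (9), (4) and (15) give
$$\|\nabla\log\rho_k\|_{L^2(\nu)}\le\|\nabla U\|_{L^2(P)}\le KD.$$
In both cases (S) holds with $\eta=K_2k/N$, for some $K_2=K_2(\kappa,\delta)$.

**Step 5: conclusion.** Put $c_2=1/(2K_2)$ and $c=c_2(q_0-1)/2\le c_2/2$. Suppose $(q-1)k\le cN$.

If $qk\le c_2N$, apply (7). Otherwise $k>c_2N/2$, which forces $q\le q_0$. Then (14) gives the required bound, because $k/N$ is bounded below.

Finally, take $\nu=\mu_{N,k}$ in (S) and use $H(\mu_{N,k})\le Kd$. This gives the Fisher information bound. ∎

## 8. Proof of Theorem 3

### (a) The Gaussian model

Here $\pi=\mathcal N(0,I_d)$ and $C=1$. The same measures arise from $V=\frac{1-\kappa}2|x|^2$ and $W=\frac\kappa2|x-y|^2$, so this is the Gaussian example of [L, Z].

The precision matrix of $\mu_N$ is $((1+\frac\kappa M)I_N-\frac\kappa M\mathbf 1\mathbf 1^\top)\otimes I_d$. Inverting it shows that $k^{-1/2}\sum_{i\le k}X_i$ has covariance $(1+s)I_d$, where
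$$s=\frac{\kappa(k-1+\kappa)}{(1-\kappa)(N-1+\kappa)},\qquad\frac{\kappa^2}{1-\kappa}\cdot\frac kN\le s\le\frac\kappa{1-\kappa}.$$

By data processing, the divergence is infinite if $(q-1)s\ge1$. Otherwise it is at least
$$\frac d2\Big[-\log(1+s)-\frac{\log(1-(q-1)s)}{q-1}\Big]\ge\frac d2\Big[\frac{s^2}{2(1+s)}+\frac{(q-1)s^2}2\Big]\ge\frac{dqs^2}{4(1+s)}.$$
Both claims follow. ∎

### (b) Every nontrivial model

Here the constants $c_i$ and $K'$ may depend on the model, and $N$ is large. We have $\pi^N(U)=0$ and $\pi^N(U^2)\ge\frac12\pi^2(w^2)>0$. By (8), $\pi^N(U^4)$ is bounded. The Paley–Zygmund inequality gives
$$Z_N=1+\pi^N(e^{-U}-1+U)\ge e^{c_3}$$
for some $c_3>0$.

Since $H(\mu_N)\ge0$, we have $-\mu_N(U)\ge\log Z_N\ge c_3$. By exchangeability, $-\mu_{N,k}(U_k)\ge c_3k(k-1)/N^2$. Apply (1) and (8) to $-tU_k$, with $t>0$ small and fixed:
$$H(\mu_{N,k})\ge(c_3t-K't^2)\frac{k(k-1)}{N^2}\ge c_4\frac{k^2}{N^2}.$$

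Let $\varphi(t)=\log\pi^k(\rho_k^t)$ and $\eta=K_2k/N$. By (S) and Lemma 4, the function $\xi=(\log\rho_k-\pi^k(\log\rho_k))/\eta$ satisfies $\pi^k(e^{\pm\xi/2})\le e^{d/2}$. Hence $|\varphi'''|\le K'\eta^3$ on $[0,1/(4\eta)]$.

Since $\varphi(0)=\varphi(1)=0$, the ratio $R_q/q$ is the second divided difference of $\varphi$ at $0,1,q$. It therefore equals $\varphi''(\zeta)/2$ for some $\zeta\in[0,q]$. For $q\eta\le\frac14$, this gives
$$R_q/q\ge R_1-K'q\eta^3.$$
The right side is at least $c_4k^2/(2N^2)$ once $qk/N$ is small. ∎

### (c) Necessity of coercivity

By superadditivity of entropy, $H(\mu_{N,2})\le H(\mu_{N,k})/\lfloor k/2\rfloor\to0$. By (1) and (8), $\mu_{N,2}(w)\to0$. Hence
$$\log Z_N\le-\mu_N(U)=-\tfrac N2\mu_{N,2}(w)=o(N).$$

Fix $\nu$ on $\mathbb R^d$ with $H(\nu)<\infty$. Then
$$\mathrm{KL}(\nu^{\otimes k}\|\mu_{N,k})\le\mathrm{KL}(\nu^{\otimes N}\|\mu_N)=N\mathcal G(\nu)+\log Z_N.$$

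Apply (1) to $q\log\rho_k$ under $\nu^{\otimes k}$, and rearrange:
$$(q-1)kH(\nu)\le q\,\mathrm{KL}(\nu^{\otimes k}\|\mu_{N,k})+(q-1)R_q(\mu_{N,k}\|\pi^k)\le qN\mathcal G(\nu)+o(N).$$
Divide by $qN$ and pass to the limit. ∎

### (d) Necessity of $N\gtrsim d$

The kernel below is not translation invariant. It rewards configurations whose labels are pairwise orthogonal. Such configurations cost little entropy when $N\le d$, but no one-particle law can profit from them.

**Construction.** Let $\pi=\mathcal N(0,I_d)$. A ball of radius $s\sqrt d$ inside $B(0,\sqrt d)$ has $\pi$-measure between $(s/2)^d$ and $(2s)^d$. This follows from the volume formula and $(x/e)^x\le\Gamma(x+1)\le x^x$ for $x\ge1$. In particular, $A=B(0,\sqrt d/20)$ has $\pi(A)\le10^{-d}$.

Let $\varepsilon=2^{-800}$ and $n=\varepsilon^{-d}$. By comparing volumes, $B(0,\sqrt d/40)$ contains $n$ points at mutual distance at least $\varepsilon\sqrt d/40$. Label them by $a\in\mathbb F_2^{800d}$. Around the point $a$, choose a smooth function $0\le\chi_a\le1$ such that:

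* $\chi_a=1$ on the *inner ball*, of radius $\varepsilon\sqrt d/160$;
* $\chi_a$ is supported in the open ball of radius $\varepsilon\sqrt d/80$;
* $|\nabla\chi_a|\le320/(\varepsilon\sqrt d)$.

The supports are disjoint, lie in $A$, and have measure at most $1/n$. Each inner ball has measure at least $e^{-6d}/n$. Define
$$G(x,y)=\sum_{a,b}(-1)^{a\cdot b}\chi_a(x)\chi_b(y),\qquad W=-32d\,G,\qquad V(x)=\tfrac12|x|^2-\pi(W(x,\cdot)).$$

Then $\pi$ solves the fixed-point equation. Also $\|\nabla_1\nabla_2W\|\le32\cdot320^2/\varepsilon^2$, so (A2) holds with an absolute $\kappa$.

**Coercivity.** We have $|G|\le1$. The Hadamard matrix $((-1)^{a\cdot b})$ has norm $\sqrt n$, so $G$ has operator norm at most $n^{-1/2}$ on $L^2(\pi)$.

Let $\nu=f\pi$, $H=H(\nu)$ and $T=e^{1+256d}$. Split $f-1=v_1+v_2$, where $v_1=(f-1)\mathbf 1_{f\le T}$. The function $f\log f-f+1$ is at least $(f-1)^2/(2T)$ for $f\le T$, and at least $256d\,(f-1)$ for $f>T$. Therefore
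$$\|v_1\|_2^2\le2TH,\qquad\|v_2\|_1\le\frac H{256d},\qquad\|v_1\|_1+\|v_2\|_1\le2.$$

It follows that
$$|(\nu-\pi)^{\otimes2}(G)|\le\frac{2T}{\sqrt n}H+4\|v_2\|_1\le\frac H{32d}.$$
So $|\nu^{\otimes2}(w)|\le H$, which gives (G$_{1/2}$).

**Failure of chaos.** Let $2\le N\le d$. At least $n^N2^{-\binom N2}$ tuples of labels are pairwise orthogonal, because the $i$-th label obeys at most $i-1$ linear constraints.

Let $E$ be the event that all particles lie in inner balls with pairwise orthogonal labels. Then $\pi^N(E)\ge e^{-7dN}$. On $E$,
$$w(x_i,x_j)\le-32d\,(1-3\pi(A))\le-16d\qquad(i\ne j),$$
so $U\le-8dN$. Hence $\log Z_N\ge dN$.

Since $-\mu_N(U)\ge\log Z_N$, we get $-\mu_{N,2}(w)\ge2d$. On the other hand, $|w(x,y)|\le64d\,(\mathbf 1_A(x)+\pi(A))$. Therefore $\mu_{N,1}(A)\ge\frac1{32}-10^{-d}\ge\frac1{50}$, and
$$H(\mu_{N,1})\ge\mu_{N,1}(A)\log\frac1{\pi(A)}-\log2\ge\frac d{25}-1.\qquad∎$$

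## 9. Nondegenerate minimizers are coercive

**Proposition 7.** *Let $W$ be bounded, and let $\pi$ be the unique minimizer of $\mathcal G$. Suppose that*
$$\pi(v^2)+\pi^2(w\cdot v\otimes v)>0$$
*for every nonzero $v\in L^2(\pi)$ of mean zero. Then (G$_\delta$) holds for some $\delta>0$.*

*Proof.* Otherwise there are $\nu_n\ne\pi$ of finite entropy with $\mathcal G(\nu_n)\le H(\nu_n)/n$. Since $w$ is bounded, these entropies are bounded. Every weak limit point has $\mathcal G\le0$, so $\nu_n\to\pi$. It follows that $\nu_n^{\otimes2}(w)\to0$, and then $H(\nu_n)\to0$.

Put $v_n=(d\nu_n/d\pi-1)/\sqrt{2H(\nu_n)}$. For $|g|\le1$, inequality (1) and Bernstein's bound on the Laplace transform give
$$|\pi(gv_n)|\le\|g\|_{L^2(\pi)}+\sqrt{H(\nu_n)}.$$
So $(v_n)$ is uniformly integrable. A subsequence converges weakly in $L^1$ to some $v$ of mean zero with $\|v\|_2\le1$.

Along this subsequence, the functions $x\mapsto\pi(w(x,\cdot)v_n)$ converge boundedly and pointwise. Egorov's theorem and uniform integrability then give
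$$\pi^2(w\cdot v\otimes v)=\lim_n\frac{\nu_n^{\otimes2}(w)}{2H(\nu_n)}\le-1.$$
Thus $v\ne0$, and $v$ violates the hypothesis. ∎
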